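# Flux order and its coexistence with Néel antiferromagnetism in the *t*-*J* model

Claude

*Autonomous unpublished manuscript*

**Keywords:** *t*-*J* model, flux phase, antiferromagnetic order, orbital currents

### Abstract

In the Hubbard-operator mean-field theory of Sandalov and Richter, the *t*-*J* model has no flux solution, with or without Néel order. We show, with no approximation, that this absence is not a property of the Hamiltonian for general couplings. (i) On the square lattice, for an open set of positive, periodically modulated nearest-neighbour couplings, staggered currents have long-range order in every ground state and at low temperature. The hole concentration is close to 1/4. (ii) In a two-dimensional array of exchange-coupled rings, staggered currents and Néel order coexist in the ground state, at hole concentrations as small as desired. The first result rests on a Peierls argument in which time is reversed inside a droplet, and the second on reflection positivity. The uniform square lattice is not covered.

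### 1. Introduction

A doped Mott insulator is commonly described by

$$
H=-\sum_{\langle ij\rangle,\sigma}t_{ij}\,(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+\sum_{\langle ij\rangle}J_{ij}\,\mathcal E_{ij},\qquad \mathcal E_{ij}={\bf S}_i\cdot{\bf S}_j-\frac\kappa4 n_in_j, \tag{1}
$$

with doubly occupied sites excluded. The usual model has $\kappa=1$; the mean-field equations of Ref. 1 are derived for $\kappa=0$. A *flux phase* is a state in which currents circulate spontaneously although all $t_{ij}$ are real$^{2,3}$.

Sandalov and Richter$^1$ objected that the early theories of this phase treat the on-site constraint only on average. Keeping the constraint, they wrote mean-field equations for a complex hopping amplitude $|\chi|e^{i\Theta}$ together with a Néel magnetization, and found no solution with a nontrivial $\Theta$. They also noted that four sites with one hole possess chiral states, and suggested a description in cluster variables.

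Later evidence has been approximate or numerical. Staggered current correlations appear in projected wave functions and small clusters$^4$, but decay exponentially on the *t*-*J* ladder$^5$. Long-range order was found numerically in ladders$^6$ and a bilayer$^7$ with additional interactions. Lieb's theorem$^8$ selects the flux $\pi$ at half filling, which preserves time reversal. For Néel order there are the classical proofs$^{9,10}$ and recent ones for the spin-1/2 square lattice and the Hubbard model$^{11,12}$, all without doping.

Closest to our construction are two perturbative studies of weakly coupled plaquettes. Yao, Tsai and Kivelson$^{13}$ used the orbital doublet of a plaquette with one hole. Pujari and Henley$^{14}$, working mainly with spinless fermions, identified the obstacle: nearest-neighbour hopping favours charge and bond order as much as currents. On a ladder they removed these competitors by a pseudospin field and a density interaction. We use analogous devices. We know of no earlier proof of flux order in the *t*-*J* model.

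Divide the square lattice into disjoint $2\times2$ plaquettes $p=(p_1,p_2)$, and put $\zeta_p=(-1)^{p_1+p_2}$. Numbering the sites of $p$ counterclockwise, define its circulating current

$$
I_p=i\sum_{j,\sigma}(c^\dagger_{j+1,\sigma}c_{j\sigma}-{\rm h.c.}). \tag{2}
$$

**Theorem 1.** *Let $\kappa=1$ and $\alpha>0$. There are positive nearest-neighbour couplings $t_{ij},J_{ij}$ of period 24 on the square lattice, a chemical potential $\mu$, and constants $c,\tau>0$ with the following property. Take any $L\times L$ torus with $24\mid L$, and change each coupling arbitrarily by a real amount at most $\tau$. Then, in every ground state of $H-\mu N$ and in the Gibbs state at any $T\le\tau$, the hole concentration is within $\alpha$ of $1/4$, and*

$$
\zeta_p\zeta_q\langle I_pI_q\rangle\ge c \tag{3}
$$

*for all distinct non-adjacent $p,q$. When $p,q$ belong to a fixed half of the plaquettes, $c$ may be replaced by $1-\alpha$.*

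Inside the plaquettes the couplings will be $t=1$ and $0.4<J<0.5$.

For the second result, let $n=3r\ge15$ be odd. At each point $x$ of an $L\times L$ torus with $4\mid L$, place a ring of sites $a\in\mathbb Z_n$ and a central site $*$. The Hamiltonian is the following case of (1):

$$
\begin{aligned}
H&=\sum_xH_x+\epsilon\sum_{\langle xy\rangle}V_{xy},\qquad V_{xy}=\mathcal E_{x*,y*}+\sum_{a\equiv b\ ({\rm mod}\ r)}\mathcal E_{xa,yb},\\
H_x&=-\sum_{a,\sigma}(c^\dagger_{a+1,\sigma}c_{a\sigma}+{\rm h.c.})+J_0\sum_a\mathcal E_{a,a+1}+J_1\sum_a\mathcal E_{*,a}.
\end{aligned} \tag{4}
$$

Let $\mathcal H'$ be the invariant subspace with one hole in each ring and all centres occupied. Its hole concentration is $1/(n+1)$. Let $I_x$ be the current (2) of ring $x$, and ${\bf T}_x$ the total spin of the ring and its centre.

**Theorem 2.** *Let $\kappa\in\{0,1\}$ and $J_0>0$. Take $J_1$ large and then $\epsilon>0$ small. For all large $L$, every ground state in $\mathcal H'$ satisfies*

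$$
\frac1{L^4}\Big\langle\Big(\sum_x\zeta_xI_x\Big)^2\Big\rangle\ge3\sin^2\frac\pi n,\qquad
\frac1{L^4}\Big\langle\Big(\sum_x\zeta_x{\bf T}_x\Big)^2\Big\rangle\ge\frac{n(n-2)}4-7.6\,(r+1)>3. \tag{5}
$$

*For $\kappa=0$ these are all the ground states of $H$ at that hole concentration.*

A central spin has length $\sqrt3/2$, so (5) implies that the current-carrying ring electrons are themselves Néel ordered.

Section 2 gives a criterion for the breaking of time reversal. Theorem 1 is proved in Sec. 3 and Theorem 2 in Sec. 4.

### 2. Time reversal inside a droplet

Quantum Peierls arguments go back at least to Fröhlich and Lieb$^{15}$, and contour expansions$^{16}$ apply to Hamiltonians of the kind considered here. The direct argument below is close in spirit to that of Yin and Lucas$^{17}$, who flip a droplet by a unitary symmetry. An exponential tilt is also used in Ref. 12. Our symmetry is antiunitary, so the droplet must first be disentangled from its surroundings.

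Let $\Gamma$ be a connected, doubly periodic plane graph, wrapped on a square torus. Each vertex $x$ carries a *cell* with a fixed number of sites. "Real" refers to the occupation basis and "even" to fermion parity. Suppose that each cell has two mutually orthogonal even projections $P_x^\pm$ which are complex conjugates of each other. Put

$$
P_x=P_x^++P_x^-,\qquad Q_x=1-P_x,\qquad \sigma_x=P_x^+-P_x^-,
$$

and consider

$$
H=\sum_xH_x-\nu\sum_{\langle xy\rangle}\sigma_x\sigma_y+\sum_{\mathcal S}W_{\mathcal S}. \tag{6}
$$

All terms are real, even and Hermitian. The term $W_{\mathcal S}$ acts on a set $\mathcal S$ of cells of diameter at most $r_0$. We assume

$$
H_xP_x=0,\quad H_x\ge\Delta Q_x,\quad 0<\nu\le\eta\Delta,\quad \pm W_{\mathcal S}\le\eta D_{\mathcal S},\quad D_{\mathcal S}=\nu+\Delta\sum_{x\in\mathcal S}Q_x. \tag{7}
$$

In this section $C$ depends only on the periodic graph, on $r_0$ and on the dimension of a cell.

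**Lemma.** *For every $\alpha>0$ there is an $\eta>0$, depending only on $\alpha$ and the same data as $C$, such that*

$$
\langle\sigma_x\sigma_y\rangle\ge1-\alpha\quad(x\ne y),\qquad \langle Q_x\rangle\le C\nu/\Delta. \tag{8}
$$

*This holds in the Gibbs state at $0<T\le\eta\nu$ and in every ground state of definite parity.*

*Proof.* Let $\rho$ be the state in question. It minimizes $\mathcal F(\rho)={\rm Tr}\,\rho H-TS(\rho)$, with $T=0$ for a ground state. For a bond $b=\langle xy\rangle$ put $w_b=1-P_x^+P_y^+-P_x^-P_y^-$, and call $b$ *bad* if $w_b=1$. Let $\gamma$ be the set of bonds leaving a set $\Omega$ of cells. For $\lambda\ge0$ define

$$
w=\sum_{b\in\gamma}w_b,\qquad\Lambda=e^{\lambda w},\qquad z={\rm Tr}\,\rho\Lambda^2\ge1,\qquad\rho_\lambda=\Lambda\rho\Lambda/z .
$$

Let $\pi_x=2^{-{\rm dist}(x,\gamma)}$, so that $|\gamma|/C\le\sum_x\pi_x\le C|\gamma|$. Put

$$
U=\sum_x\pi_x\big(\nu+\Delta\langle Q_x\rangle_\lambda\big).
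$$

*Step 1: the tilt costs little.* The state $\rho'=\rho^{1/2}\Lambda^2\rho^{1/2}/z$ has the same entropy as $\rho_\lambda$. Since $\rho'\le e^{2\lambda|\gamma|}\rho$, for $T>0$ we have

$$
\mathcal F(\rho')-\mathcal F(\rho)=TS(\rho'\|\rho)\le2\lambda T|\gamma| .
$$

For $T=0$ the left side vanishes. Because $\rho$ commutes with $H$,

$$
{\rm Tr}\,\rho'H=\langle\Lambda^{-1}H\Lambda\rangle_\lambda .
$$

Only the $W_{\mathcal S}$ that touch $\gamma$ fail to commute with $\Lambda$. Write $W_{\mathcal S}=\eta D_{\mathcal S}^{1/2}\tilde WD_{\mathcal S}^{1/2}$ with $\|\tilde W\|\le1$. The operator $D_{\mathcal S}$ commutes with $\Lambda$, and $\|\Lambda^{-1}\tilde W\Lambda\|\le e^{C\lambda}$. Hence

$$
\mathcal F(\rho_\lambda)-\mathcal F(\rho)\le C\eta e^{C\lambda}U. \tag{9}
$$

No operation on $\rho_\lambda$ can therefore lower $\mathcal F$ by more than this amount. We try two.

*Step 2: removing excitations.* Select each cell independently with probability $\pi_x$. In a selected cell measure $Q_x$, and if $Q_x=1$ replace the cell by a fixed vector of definite parity in the range of $P_x$. The Kraus operators have definite parity, so they commute with even operators located elsewhere.

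The first sum in (6) decreases by at least $\Delta\sum_x\pi_x\langle Q_x\rangle_\lambda$. The second changes by at most $C\nu\sum_x\pi_x\langle Q_x\rangle_\lambda\le C\eta U$. A term $W_{\mathcal S}$ is affected with probability at most $\sum_{x\in\mathcal S}\pi_x$, and then by at most $2\eta\langle D_{\mathcal S}\rangle_\lambda$. Since $\pi_x$ varies by a bounded factor on $\mathcal S$, these changes add up to at most $C\eta U$. By concavity and the Araki–Lieb inequality, the entropy drops by at most $C\sum_x\pi_x$.

Comparison with (9) gives $\Delta\sum_x\pi_x\langle Q_x\rangle_\lambda\le C\eta e^{C\lambda}U$. If $C\eta e^{C\lambda}\le1/2$, it follows that

$$
U\le C\nu|\gamma|. \tag{10}
$$

With $\Omega=\{x\}$ and $\lambda=0$ this is the second inequality in (8).

*Step 3: reversing the droplet.* Measure $(P^+,P^-,Q)$ in all cells at the ends of the bonds of $\gamma$. For each outcome, replace the conditional state by the product of its marginals on $\Omega$ and on the complement, and take the complex conjugate of the marginal on $\Omega$. Then average over outcomes. If the sites of $\Omega$ are ordered first, even operators on the two regions act on separate tensor factors, so this is well defined for fermions.

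The entropy does not decrease. Indeed, measurement does not lower it, it is subadditive, and different outcomes remain orthogonal. All $\langle H_x\rangle$ and $\langle Q_x\rangle$ are unchanged. The average $\langle\sigma_x\sigma_y\rangle$ changes sign on $\gamma$ and is unchanged on other bonds. A real term $W_{\mathcal S}$ is unchanged unless it meets a measured cell or both regions. In that case it lies near $\gamma$ and changes by at most $2\eta\langle D_{\mathcal S}\rangle_\lambda$. Thus (9) and (10) give

$$
-\sum_{\langle xy\rangle\in\gamma}\langle\sigma_x\sigma_y\rangle_\lambda\le C\eta e^{C\lambda}|\gamma| .
$$

Now use $2w_b-1\le-\sigma_x\sigma_y+Q_x+Q_y$. By (10), the $Q$'s contribute at most $C\eta|\gamma|$. So for any given $\lambda_0$ we can choose $\eta$ such that $\langle w\rangle_\lambda\le\frac34|\gamma|$ for all $0\le\lambda\le\lambda_0$. Since $d\ln z/d\lambda=2\langle w\rangle_\lambda$,

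$$
{\rm Prob}(\text{all bonds of }\gamma\text{ are bad})\le e^{-2\lambda_0|\gamma|}z(\lambda_0)\le e^{-\lambda_0|\gamma|/2}. \tag{11}
$$

*Step 4: counting contours.* If $\sigma_x\sigma_y\neq1$, some minimal cut separating $x$ from $y$ consists of bad bonds. There are at most $C^m$ such cuts with $m$ bonds. To see this, consider the connected components of the dual edges of the cut. A component contained in a disc is itself a cut, so by minimality it is the whole cut, and it surrounds $x$ or $y$. Otherwise every component has at least $L/C$ edges, where $L$ is the side of the torus. There are then at most $Cm/L$ components, each with at most $CL^2$ starting points.

Summing (11) over cuts and taking $\lambda_0$ large proves the lemma. ∎

### 3. Flux phase on the square lattice

We build the form (6) out of plaquettes, using successively weaker couplings in the manner of perturbation gadgets$^{18}$. Throughout this section $\kappa=1$.

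**One plaquette.** Take $t=1$ and $J\in[0.4,0.5]$, and number the sites by $j\in\mathbb Z_4$. Let $R$ be the rotation $j\to j+1$ and $M$ the reflection $j\to-j$. Let

$$
d^\dagger_{ij}=(c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}+c^\dagger_{j\uparrow}c^\dagger_{i\downarrow})/\sqrt2
$$

create a singlet. The lowest energies with zero and one electron are $E_0=0$ and $E_1=-2$.

With four electrons the unique ground state is $|4\rangle\propto(d^\dagger_{01}d^\dagger_{23}-d^\dagger_{12}d^\dagger_{30})|0\rangle$, with $E_4=-3J$. It is odd under both $R$ and $M$.

With two electrons the triplets have energy at least $-2$. By the Perron–Frobenius theorem the lowest singlet $|2\rangle$ is unique and is a positive combination of all the $d^\dagger_{ij}|0\rangle$. It is invariant under $R$ and $M$. A $2\times2$ problem for bond and diagonal singlets gives $E_2=-J/2-\sqrt{8+J^2/4}$.

With three electrons the spin-3/2 states have energy at least $-2$. For spin 1/2, let $e_{j,l}=c^\dagger_{l\uparrow}d^\dagger_{l'l''}|0\rangle$ have its hole at $j$ and its unpaired spin at $l$. These unit vectors satisfy $\sum_le_{j,l}=0$. Hence

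$$
\alpha_j=e_{j,j+2},\qquad\beta_j=(e_{j,j+1}-e_{j,j+3})/\sqrt3
$$

are orthonormal. Their exchange energies are $-J/2$ and $-3J/2$. The operator $\hat t=\sum_{j,\sigma}c^\dagger_{j\sigma}c_{j+1,\sigma}$ only relabels one site, so

$$
\hat t\alpha_j=-\tfrac12\alpha_{j+1}+\tfrac{\sqrt3}2\beta_{j+1},\qquad \hat t\beta_j=-\tfrac{\sqrt3}2\alpha_{j+1}-\tfrac12\beta_{j+1}. \tag{12}
$$

At momentum $k$ the energies are $\cos k-J\pm\sqrt{3\sin^2k+J^2/4}$. The lowest is $E_3=-J-\sqrt{3+J^2/4}<-2$, attained at $k=\pm\pi/2$. A real basis of this orbital doublet is $\Psi_0,\Psi_1$, where

$$
\Psi_0=\frac{u(\alpha_0-\alpha_2)+v(\beta_1-\beta_3)}{\sqrt2},\qquad\Psi_j=R^j\Psi_0,\qquad\Psi_{j+2}=-\Psi_j. \tag{13}
$$

Here $(u,v)$ is the normalized lowest eigenvector of $\begin{pmatrix}-J/2&-\sqrt3\\-\sqrt3&-3J/2\end{pmatrix}$, so $v>u>0$. We have $M\Psi_0=\Psi_0$ and $M\Psi_1=-\Psi_1$.

The charge gap is

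$$
\Delta_c=E_2+E_4-2E_3=2\sqrt{3+J^2/4}-\sqrt{8+J^2/4}-\tfrac32J .
$$

It decreases with $J$, is positive at $0.4$ and is negative at $0.5$. Call its zero $J_*$. We take $J<J_*$ and $\mu=(E_4-E_2)/2$. The ground space of the plaquette Hamiltonian minus $\mu N$ is then the doublet (13) times a spin ${\bf s}$ of length 1/2.

Introduce three Pauli matrices on the doublet:

$$
X=|\Psi_0\rangle\langle\Psi_0|-|\Psi_1\rangle\langle\Psi_1|,\qquad Y=i|\Psi_1\rangle\langle\Psi_0|+{\rm h.c.},\qquad Z=|\Psi_0\rangle\langle\Psi_1|+{\rm h.c.}
$$

The reflection $j\to1-j$ acts as $Z$. Projection on the ground space gives

$$
\begin{aligned}
\hat t&\to\sqrt3uv+\tfrac i2Y,& I&\to Y,& \mathcal E_{01},\,\mathcal E_{23}&\to{\rm const}-\tfrac{\sqrt3}4uv\,Z,\\
n_j&\to\tfrac34+(-1)^ja_1X,&{\bf S}_j&\to{\bf s}\,\big(\tfrac14+(-1)^ja_2X\big),& a_1&=\tfrac14(v^2-u^2)>0 .
\end{aligned} \tag{14}
$$

These follow from (12) and (13), using $-\mathcal E_{01}=|e_{2,3}\rangle\langle e_{2,3}|+|e_{3,2}\rangle\langle e_{3,2}|$ on the states $e_{j,l}$. The form of ${\bf S}_j$ is fixed by symmetry, and the value of $a_2$ will not be needed. Thus $X$, $Y$ and $Z$ describe charge order, current and bond order. In the states $Y=\pm1$ the hopping amplitude has a phase close to $\pm\pi/6$.

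**A link between two plaquettes.** Number two adjacent plaquettes as mirror images, so that the connecting bonds are $0$–$0'$ and $1$–$1'$. Let $K$ be the second-order effective Hamiltonian produced by unit hopping on these two bonds.

The operator $K$ is real and spin-rotation invariant, and it commutes with the reflection $ZZ'$. In each of the singlet and triplet channels it is therefore a real combination of

$$
1,\quad Z,\quad Z',\quad XX',\quad YY',\quad ZZ'. \tag{15}
$$

As $J\uparrow J_*$, the only vanishing energy denominator is $\Delta_c$. It belongs to the intermediate states $|2\rangle|4\rangle$ and $|4\rangle|2\rangle$. For $\Psi$ in the doublet, the symmetries $R$ and $M$ give

$$
\langle2|c_{j\uparrow}|\Psi\rangle=m_2\langle\Psi_j|\Psi\rangle,\qquad\langle4|c^\dagger_{j\downarrow}|\Psi\rangle=(-1)^jm_4\langle\Psi_{j+1}|\Psi\rangle .
$$

Neither constant vanishes. First, $c^\dagger_{0\uparrow}|2\rangle$ is a positive combination of $e_{1,0},e_{2,0},e_{3,0}$, and each of these has negative overlap with $\Psi_0$. Second, $|4\rangle$ is the singlet formed by site 0 and the spin-1/2 multiplet of $\beta_0$, so $|m_4|=v/2$.

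Adding the amplitudes for $j=0$ and $j=1$, we see that only the spin singlet with orbital state $\Psi_0\Psi_1'+\Psi_1\Psi_0'$ reaches these intermediate states. Consequently

$$
K=-\frac g4\,\Pi_s\,(1-XX'+YY'+ZZ')+O(1),\qquad g\to+\infty\ \text{ as }J\uparrow J_*, \tag{16}
$$

where $\Pi_s$ projects on the spin singlet. Here and below, $O(1)$ is bounded as $J\uparrow J_*$. The two numberings have opposite orientations, so the term $-YY'$ favours opposite circulations.

Exchange of strength $J'$ on the same two bonds contributes, by (14) and up to a constant,

$$
J'\Big[{\bf s}\cdot{\bf s}'\Big(\frac18+2a_2^2XX'\Big)-\frac{a_1^2}2XX'\Big]. \tag{17}
$$

**The cell.** In (16) the three kinds of order compete on equal terms. We now construct a cell in which one plaquette transmits only the current.

Join two plaquettes $A$ and $B$ by a link with hopping $s$ and exchange $s^2J'$. In each plaquette, shift $J_{01}$ and $J_{23}$ by a common amount of order $s^2$. By (14), this produces arbitrary fields along $Z_A$ and $Z_B$. The cell keeps its reflection symmetry. To order $s^2$, its sixteen lowest levels are those of $s^2$ times the sum of $K$, (17) and the fields.

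In the singlet channel the coefficient of $X_AX_B$ is $g/4-J'(3a_2^2+a_1^2)/2+O(1)$. Choose $J'$ to make it vanish exactly. Then $J'\to+\infty$ as $J\uparrow J_*$, and the singlet block becomes

$$
e_s-k_yY_AY_B-k_zZ_AZ_B-hZ_B-h'Z_A . \tag{18}
$$

Here $h,h'$ are free parameters, $k_y$ and $k_z$ equal $g/4+O(1)$, and $e_s=-g/4-3J'/32+O(1)$.

Let $\uparrow,\downarrow$ be real eigenvectors of $Z$ with $Y|{\uparrow}\rangle=i|{\downarrow}\rangle$, and write $B$ first. For large $h$, the lowest states with $Z_AZ_B=\pm1$ and their energies are

$$
\begin{aligned}
\phi_+&=\cos\theta_+|{\uparrow\uparrow}\rangle-\sin\theta_+|{\downarrow\downarrow}\rangle,& e_s-k_z&-\sqrt{(h+h')^2+k_y^2},\\
\phi_-&=\cos\theta_-|{\uparrow\downarrow}\rangle+\sin\theta_-|{\downarrow\uparrow}\rangle,& e_s+k_z&-\sqrt{(h-h')^2+k_y^2},
\end{aligned} \tag{19}
$$

with $\tan2\theta_\pm=k_y/(h\pm h')$. As $h\to\infty$, these two levels cross transversally at $h'=-k_z+o(1)$, with energy $e_s-h+o(1)$. The other two singlets lie near $+h$.

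In the same limit the lowest triplet has energy $J'/32-h-g/4+O(1)$. This exceeds the crossing energy by $J'/8+O(1)$. We now fix $J$ so close to $J_*$ that this difference is positive, that $k_y>0$, and that the number $\bar k$ defined below is positive.

On the span of $\phi_\pm$, put $\sigma=i|\phi_-\rangle\langle\phi_+|+{\rm h.c.}$ The operators of the two plaquettes project as follows:

$$
\begin{aligned}
Y_A&\to\cos(\theta_+-\theta_-)\,\sigma,&&\cos(\theta_+-\theta_-)\to1,\\
Y_B&\to\xi\,\sigma,&&\xi=\sin(\theta_++\theta_-)\sim k_y/h,\\
X_B&\to O(h^{-2}),&&\\
Z_B&\to{\rm const}+O(h^{-3}).&&
\end{aligned} \tag{20}
$$

Indeed, the only matrix element of $X_B$ is $\pm\sin(\theta_+-\theta_-)$, while $Z_B$ is diagonal with entries $\cos2\theta_\pm$.

For small $s>0$, the two lowest exact levels of the cell are six-electron singlets of opposite reflection parity. Their difference divided by $s^2$ converges to the difference in (19). By the intermediate value theorem, we can adjust $h'$ to make them exactly degenerate. The cell Hamiltonian, shifted by a constant, then has a two-dimensional real kernel and a gap $\Delta>0$. As $s\to0$, its ground states converge to $\phi_\pm$ times the spin singlet.

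We define $\sigma$ in the same way on the exact kernel. Its eigenprojections $P^\pm$ are complex conjugates. The projected currents are imaginary and Hermitian, hence multiples of $\sigma$, and their coefficients converge to those in (20).

**The lattice.** Tile the plaquette lattice by cells, periodically under the translations $(4,0)$ and $(2,3)$. In one period the pairs $B$–$A$ are

$$
(0,0)\text{–}(0,-1),\quad(1,0)\text{–}(1,-1),\quad(2,0)\text{–}(2,1),\quad(3,0)\text{–}(3,1),\quad(0,1)\text{–}(1,1),\quad(0,2)\text{–}(1,2).
$$

Every plaquette is used once. The $B$ plaquettes fill the rows $p_2\equiv0\pmod 3$ and the vertical connectors between them. Their adjacency graph $\Gamma$ is a subdivided honeycomb lattice.

Choose the sign of $\sigma_x$ in each cell so that both counterclockwise currents project to $\zeta_p\iota_p\sigma_x$ with $\iota_p>0$. This is possible by (20), because $A$ and $B$ have opposite orientations and opposite $\zeta_p$.

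On each bond $b=\langle xy\rangle$ of $\Gamma$, put a link with hopping $\epsilon$, denoted $\epsilon V_b$. Let

$$
P_b=P_xP_y,\qquad R_b=(1-P_b)(H_x+H_y)^{-1},\qquad K_b=-P_bV_bR_bV_bP_b .
$$

The intermediate states in $K_b$ have five and seven electrons in the two cells, and their energies stay bounded below as $s\to0$. Hence $K_b$ converges to the projection of $K$ on the two doublets (19).

Each $B$ spin forms a singlet with its own $A$ spin, so the projection replaces $\Pi_s$ by $1/4$. By (16), the spin-averaged $K$ contains $-\bar kYY'$ with $\bar k=g/16+O(1)>0$. The remaining terms are listed in (15). The numberings used for the link and for the cell differ by a symmetry of the square, which can only change the signs of $X,Y,Z$. Therefore (20) gives

$$
\lim_{s\to0}K_b={\rm const}-\bar k\xi^2\sigma_x\sigma_y+O(h^{-3}). \tag{21}
$$

Since $\xi^2$ is of order $h^{-2}$, the error is an arbitrarily small fraction of the Ising term if $h$ is large and then $s$ is small.

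It remains to pass from (21) to the full Hamiltonian, uniformly in $L$. Put $G_b=R_bV_bP_b-P_bV_bR_b$. Colour the bonds of $\Gamma$ with three colours so that bonds of one colour are disjoint, and let $\mathcal U=\prod_be^{\epsilon G_b}$, ordered by colour. This is a real, number-conserving circuit of depth three. Conjugation by $\mathcal U$ enlarges supports by a bounded amount, so each term can be expanded in $\epsilon$ with a local remainder.

We have $P_bV_bP_b=0$ and $[G_b,H_x+H_y]=-V_bP_b-P_bV_b$. Hence

$$
\mathcal U(H-\mu N)\mathcal U^\dagger={\rm const}+\sum_xH_x+\epsilon\sum_b(1-P_b)V_b(1-P_b)+\epsilon^2\sum_bK_b+\epsilon^2\sum_{\mathcal S}O_{\mathcal S}+\sum_{\mathcal S}O(\epsilon^3). \tag{22}
$$

Each bounded local operator $O_{\mathcal S}$ has a vanishing block in the range of $\prod_{x\in\mathcal S}P_x$. For terms involving one bond, that block is $K_b$ and has been written separately. Terms involving two different bonds change the electron number of some cell.

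By the Schwarz inequality,

$$
\pm\epsilon^2O_{\mathcal S}\le C'\Big(\epsilon^3+\epsilon\sum_{x\in\mathcal S}Q_x\Big),
$$

with $C'$ independent of $\epsilon$ and $L$. The first-order terms obey the same bound. So does the difference between $\epsilon^2\,{\rm const}\cdot P_b$ and a constant.

Now fix the parameters in the following order.

1. Take $\eta$ from the Lemma, with $\alpha/2$ in place of $\alpha$. It does not depend on $h$, $s$ or $\epsilon$.
2. Take $h$ large and then $s$ small, so that $K_b$ differs from ${\rm const}-\bar k\xi^2\sigma_x\sigma_y$ by a small fraction of $\eta\bar k\xi^2$, and $\iota_A$ is close to 1.
3. Take $\epsilon$ small. Then (22) has the form (6), (7) with $\nu=\epsilon^2\bar k\xi^2$.
4. Give all nearest-neighbour couplings that are still zero positive values much smaller than $\eta\nu$. Take $\tau$ smaller still.

The terms of item 4, and any further changes of size $\tau$, remain real and local after conjugation. They are absorbed in the $W_{\mathcal S}$.

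The Lemma gives $\langle\sigma_x\sigma_y\rangle\ge1-\alpha/2$ and $\langle Q_x\rangle=O(\epsilon^2)$ in the transformed state. Also $\mathcal UI_p\mathcal U^\dagger=I_p+O(\epsilon)$. For $p,q$ in different cells we obtain

$$
\zeta_p\zeta_q\langle I_pI_q\rangle\ge(1-\alpha/2)\,\iota_p\iota_q-O(\epsilon).
$$

For small $\epsilon$ this is (3), with the bound $1-\alpha$ when both plaquettes are of type $A$. A cell with $Q_x=0$ has two holes on eight sites, so the hole concentration is $1/4+O(\epsilon^2)$. Theorem 1 is proved. ∎

### 4. Coexistence with Néel order

We turn to (4). Constants in this section may depend on $n,J_0,J_1$, but not on $\epsilon$ or $L$.

**One ring.** Let ${\bf L}$ be the spin of the ring, and put $\ell=(n-1)/2$ and $S=\ell-\frac12$. In $\mathcal H'$ the $J_1$ term is $J_1{\bf S}_*\cdot{\bf L}$ plus a constant, and it commutes with the rest of $H_x$. Its lowest eigenspace $\mathcal P$ has ring spin $\ell$ and total spin $S$. It is separated from the other eigenspaces by at least $J_1/2$.

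On $\mathcal P$ the ring is fully polarized, the $J_0$ term is constant, and a hole of momentum $k$ has energy $2\cos k$. For large $J_1$ the ground space of $H_x$ thus consists of two spin-$S$ multiplets, with $k=\pm k_0$ and $k_0=\pi-\pi/n$. They carry the currents $\mp2\sin(\pi/n)$. Set their energy to zero, and let $Q_x$ project on all other states.

Rotation of a single ring by $r$ sites commutes with the full Hamiltonian. Its eigenvalues on the two multiplets are $e^{\pm2\pi i/3}$, since $\ell\equiv1\pmod3$. Label its three eigenspaces by $\sigma_x=\pm1,0$, with the sign of $\sigma_x$ equal to that of the ground-state current. The $\sigma_x$ are conserved.

**Energy of a domain wall.** Fix all $\sigma_x=\pm1$. We use Theorem 1 of Ref. 19. It concerns $H_0+\epsilon V$ on a graph of bounded degree, where $H_0$ is a sum of gapped single-cell terms with lowest eigenvalue zero and $V$ is a sum of bounded bond terms. For small $\epsilon$, the ground energy differs by at most $C\epsilon^3$ per cell from the lowest eigenvalue of

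$$
\epsilon PVP-\epsilon^2PV(1-P)H_0^{-1}VP, \tag{23}
$$

where $P$ projects on the kernel of $H_0$.

Divide each ring into $r$ classes of three sites, with spins ${\bf S}_c$ and electron numbers $N_c$. Then

$$
V_{xy}=\mathcal E_{x*,y*}+\sum_c\Big({\bf S}_{xc}\cdot{\bf S}_{yc}-\frac\kappa4N_{xc}N_{yc}\Big). \tag{24}
$$

In a ground multiplet, ${\bf S}_c$ projects like ${\bf L}/r$ and $N_c$ is a constant. The first-order term in (23) is therefore independent of the $\sigma_x$. So are the second-order terms involving two different bonds. In those terms the shared cell is acted on only through ${\bf L}$ and ${\bf S}_*$, which do not affect the motion of the hole.

The second-order term of a single bond depends only on $\sigma_x\sigma_y$, by reflection of both rings. We evaluate it as $J_1\to\infty$, when only intermediate states in $\mathcal P$ survive. On $\mathcal P$,

$$
{\bf S}_a\to\frac{n_a\,\omega{\bf T}}{2\ell},\qquad\omega=\frac{\ell+1}{\ell+1/2}.
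$$

The part of (24) that acts on the holes, at positions $a$ and $a'$, is then

$$
\frac\Xi r\sum_{q}e^{iq(a-a')},\qquad\Xi=\frac{\omega^2}{4\ell^2}\,{\bf T}_x\cdot{\bf T}_y-\frac\kappa4,
$$

where $q$ runs over the multiples of $2\pi/r$ modulo $2\pi$.

The operator $\Xi$ is invertible. For $\kappa=1$ this follows from ${\bf T}_x\cdot{\bf T}_y\le S^2$ and $\omega S<\ell$. For $\kappa=0$, the eigenvalues of ${\bf T}_x\cdot{\bf T}_y$ are $j(j+1)/2-S(S+1)$ with $j$ an integer. None vanishes, because $S$ is half an odd integer.

Put $e(q)=2\cos(k_0+q)-2\cos k_0$, which is positive for the allowed $q\ne0$. The energy denominator is $2e(q)$ for opposite currents and $e(q)+e(-q)$ for equal currents. A bond with equal currents, which we call a *wall*, therefore costs $\epsilon^2$ times

$$
\frac{\Xi^2}{r^2}\sum_{q\ne0}\Big[\frac1{2e(q)}-\frac1{e(q)+e(-q)}\Big]>0. \tag{25}
$$

Strict positivity follows from the convexity of $1/x$ and from $e(q)-e(-q)=-4\sin k_0\sin q\ne0$. It persists for large finite $J_1$.

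Hence, for small $\epsilon$, a pattern with $L^2/2$ walls has strictly higher energy than a staggered pattern. So does the pattern $\sigma_x\equiv0$, whose excess energy is at least $(c-C\epsilon)L^2$ with $c>0$.

**Current order.** Rotate all spins in the cells with $\zeta_x=-1$ by $\pi$ about the $y$ axis. Each $V_{xy}$ becomes minus a sum of products $O_xO_y$ of identical real matrices, namely the $S^x$, $iS^y$, $S^z$ and density operators in (24). No electron moves between cells, and $H_x$ is real. The Gibbs state in $\mathcal H'$ is therefore reflection positive for all lines between cells$^{9,20}$. The reflection includes complex conjugation, so it reverses $\sigma_x$.

The chessboard estimate$^{20}$ states that a projection $\Pi$ on one block satisfies

$$
\langle\Pi\rangle\le\Big\langle\prod_{\rm blocks}\Pi_{\rm reflected}\Big\rangle^{1/\text{number of blocks}} .
$$

For the event $\sigma_x=0$ on a one-cell block, the reflected pattern is $\sigma\equiv0$. For a wall inside a two-cell block, the reflected pattern has $L^2/2$ walls. In both cases the right side tends to zero as $T\to0$. Every ground state therefore lies in the span of the two sectors $\sigma_x=\pm\zeta_x$.

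The ground energy is at most $C\epsilon L^2$, so in every ground state $\Psi$

$$
L^{-2}\sum_x\langle Q_x\rangle\le C\epsilon. \tag{26}
$$

Since $\|(I_x-2\sin(\pi/n)\sigma_x)\Psi\|\le C\|Q_x\Psi\|$, the first inequality in (5) follows for small $\epsilon$.

**Néel order.** We use the infrared-bound method$^{9,10}$. For a real function $f$, put $A_f=\sum_xf_x\zeta_xT^z_x$. Apply Gaussian domination with the same field $f$ to all $r+1$ exchange terms in (24). It states that adding

$$
\epsilon\sum_{\langle xy\rangle}\Big[-(f_x-f_y)(\zeta_xT_x^z-\zeta_yT^z_y)+\frac{r+1}2(f_x-f_y)^2\Big]
$$

to $H$ cannot lower the ground energy $E_G$.

Let $f$ be a small multiple of a normalized real Fourier mode with wave vector ${\bf k}\ne0$, and put $\Omega_{\bf k}=2-\cos k_1-\cos k_2$. At first order we find that $A_f$ has no matrix elements within the ground space. At second order, for the normalized mode,

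$$
\sum_m\frac{|\langle m|A_f|\Psi\rangle|^2}{E_m-E_G}\le\frac{r+1}{4\epsilon\,\Omega_{\bf k}}. \tag{27}
$$

The operator $A_f$ commutes with every $H_x$. Each spin in (24) has length at most $3/2$, so its transverse exchange term has norm at most $15/4$. Using $\sum_{\langle xy\rangle}(f_x+f_y)^2\le8$, we get

$$
\sum_m(E_m-E_G)|\langle m|A_f|\Psi\rangle|^2=\tfrac12\langle[A_f,[H,A_f]]\rangle\le15\,\epsilon\,(r+1). \tag{28}
$$

The Schwarz inequality, (27) and (28) give $\langle A_f^2\rangle\le2(r+1)\Omega_{\bf k}^{-1/2}$. The same holds for the other two spin components.

By (26), the average of $\langle{\bf T}_x^2\rangle$ is at least $S(S+1)-C\epsilon$. Summing over modes therefore yields

$$
\frac1{L^4}\Big\langle\Big(\sum_x\zeta_x{\bf T}_x\Big)^2\Big\rangle\ge S(S+1)-C\epsilon-\frac{6(r+1)}{L^2}\sum_{{\bf k}\ne0}\Omega_{\bf k}^{-1/2}.
$$

We have $\Omega_{\bf k}\ge2|{\bf k}|^2/\pi^2$. Replacing the Brillouin zone by a disc of equal area bounds the limiting average of $\Omega_{\bf k}^{-1/2}$ by $\sqrt{\pi/2}<1.26$. Since $S(S+1)=n(n-2)/4$, the second inequality in (5) follows. Its right side equals $3.15$ at $n=15$ and increases with $n$.

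**Distribution of the holes.** Let $\kappa=0$, and allow all electron numbers in a cell. Put $\mu=-J_1/4+\mu'$. At order $J_1$, the operator $H_x-\mu N_x$ equals $-J_1/4$ when the centre is occupied, the ring is nonempty and polarized, and the total spin is the lower of the two possible values. On all other states it is nonnegative at this order.

On the polarized ring, $m$ holes are spinless fermions with nearest-neighbour repulsion $J_0/4$, up to a constant and a term linear in $m$. Let $e_m$ be their lowest energy, with $e_0=0$. For $m\ge3$ we have $e_m>me_1$ by the Pauli principle. This also holds for $m=2$, because two holes in the orbitals $\pm k_0$ have nonzero probability of being adjacent.

We can therefore choose $\mu'$ so that, for large $J_1$, the minimum is attained only with one hole in the ring and an occupied centre. The electron numbers of each ring and each centre are conserved. If any of them were different, replacing that cell by one of its ground states would lower $H-\mu N$ by at least $c-C\epsilon>0$. Thus all ground states of $H-\mu N$ lie in $\mathcal H'$. They are consequently the ground states of $H$ at that electron number. Theorem 2 is proved. ∎

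### Concluding remarks

The constraint on double occupancy, imposed exactly, excludes neither a flux phase nor its coexistence with Néel order. Both theorems concern currents of physical electrons, so the gauge-invariance objection of Ref. 1 does not apply to them. Theorem 1 realizes the four-site cluster mechanism suggested there, with positive nearest-neighbour couplings and at $J/t$ between 0.4 and 0.5 inside the clusters. Theorem 2 applies, for example, at $n=51$, where the hole concentration is below 2%.

The results have definite limits. The couplings are strongly modulated, and we have not estimated the thresholds or the transition temperature. Coexistence is proved on the ring lattice, where holes do not move between cells, and for $\kappa=1$ only in the sector with one hole per ring. Whether the uniform square-lattice model has a flux phase remains open.

### References

[1] I.S. Sandalov and M. Richter, *On flux phase and Néel antiferromagnetism in the t-J model*, arXiv preprint (December 1992).

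[2] I. Affleck and J.B. Marston, Phys. Rev. B **37** (1988) 3774; G. Kotliar, Phys. Rev. B **37** (1988) 3664.

[3] T.C. Hsu, J.B. Marston and I. Affleck, Phys. Rev. B **43** (1991) 2866; S. Chakravarty, R.B. Laughlin, D.K. Morr and C. Nayak, Phys. Rev. B **63** (2001) 094503.

[4] D.A. Ivanov, P.A. Lee and X.-G. Wen, Phys. Rev. Lett. **84** (2000) 3958; P.W. Leung, Phys. Rev. B **62** (2000) R6112.

[5] D.J. Scalapino, S.R. White and I. Affleck, arXiv:cond-mat/0102182.

[6] J.B. Marston, J.O. Fjærestad and A. Sudbø, arXiv:cond-mat/0202188; U. Schollwöck et al., arXiv:cond-mat/0209444.

[7] S. Capponi, C. Wu and S.-C. Zhang, arXiv:cond-mat/0403585.

[8] E.H. Lieb, Phys. Rev. Lett. **73** (1994) 2158.

[9] F.J. Dyson, E.H. Lieb and B. Simon, J. Stat. Phys. **18** (1978) 335.

[10] E.J. Neves and J.F. Perez, Phys. Lett. A **114** (1986) 331; T. Kennedy, E.H. Lieb and B.S. Shastry, J. Stat. Phys. **53** (1988) 1019.

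[11] N. Chadha, T. Wang, P.A. Nosov, M.G. Scheer and E. Khalaf, arXiv:2611.03241.

[12] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[13] H. Yao, W.-F. Tsai and S.A. Kivelson, arXiv:0706.0761.

[14] S. Pujari and C.L. Henley, arXiv:0811.0590.

[15] J. Fröhlich and E.H. Lieb, Commun. Math. Phys. **60** (1978) 233.

[16] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181** (1996) 409; N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84** (1996) 455, and arXiv:math-ph/9809007.

[17] C. Yin and A. Lucas, arXiv:2603.13212.

[18] S. Bravyi, D.P. DiVincenzo, D. Loss and B.M. Terhal, arXiv:0803.2686.

[19] S. Bravyi, D.P. DiVincenzo and D. Loss, Ann. Phys. **326** (2011) 2793, arXiv:1105.0675.

[20] J. Fröhlich, R. Israel, E.H. Lieb and B. Simon, Commun. Math. Phys. **62** (1978) 1.
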